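\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\ptrans}{\textsc{Perimeter\-Trans\-la\-tion}}
\newcommand{\prot}{\textsc{Perimeter\-Ro\-ta\-tion}}
\newcommand{\btrans}{\textsc{Brick\-Trans\-la\-tion}}
\newcommand{\brot}{\textsc{Brick\-Ro\-ta\-tion}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case (#1)} [\emph{#2}]\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Analysis of Online Packing to Minimize Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axis-parallel rectangles arrive one at a time and must be packed in the plane so that the perimeter of their bounding box is small.
Abrahamsen and Beretta [SoCG 2021] gave algorithms for this problem, with and without rotations by $90^\circ$, and proved that their competitive ratios are strictly less than $4$.
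Their proof has eighteen cases and gives the bound $3.98$.

We give a short proof for the same algorithms, with the bound $3.81$.
It rests on one inequality, which bounds how far along the Z-order curve a piece can be placed, and on four cases that are read off a $4\times4$ grid.
We then refine the last case and show that, with translations only, the ratio of the algorithm is exactly $(64+48\sqrt2)/(13+16\sqrt2)\approx 3.702$.
\end{abstract}

\section{Introduction}

When parts are cut from a sheet or goods are set down on a floor, one often has to fix the place of an item before the next one is known.
Such packing problems are called \emph{online}.

In this paper, the items, or \emph{pieces}, are axis-parallel rectangles.
They may go anywhere in the plane, provided that their interiors are disjoint, and the cost of a packing is the perimeter of its axis-parallel bounding box.
Following Abrahamsen and Beretta~\cite{AB}, we call the problem \ptrans\ if the pieces must keep their orientation, and \prot\ if they may be turned by $90^\circ$.

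\paragraph*{Competitive analysis}
The \emph{competitive ratio} of an online algorithm is the supremum, over all finite non-empty streams of pieces, of the cost of its packing divided by the cost of an optimal offline packing.
This is the absolute ratio: no additive term is allowed.

\paragraph*{Results and structure of the paper}
The main theorem of~\cite{AB} on perimeter says that the algorithm \btrans\ has a competitive ratio strictly less than $4$, and the same is then shown for its variant \brot.
The proof goes through a case tree with eighteen leaves and depth seven, which branches on the sizes of the holes left in the packing.
In Section~\ref{sec:main}, we prove both statements, for the unchanged algorithms, with the bound $3.81$.

Two things make the proof short.
First, we never ask which holes exist.
We lay out the containers used by the algorithm, called \emph{bricks}, along a line, and observe that the holes before a brick are in total no larger than that brick.
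The position of a brick is therefore bounded by the area of the bricks in use.
Second, we compare the packing to a single offline box $a\times b$.
The product $ab$ bounds the area in use, and thereby tells us which cells of a $4\times4$ grid the algorithm can reach.

Section~\ref{sec:exact} is not needed for this proof.
There we determine the exact ratio of \btrans.
Table~\ref{tab} lists the bounds.
The results of~\cite{AB} on minimizing area are not considered here.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Bound in \cite{AB}} & \textbf{Short proof, Sec.~\ref{sec:main}} & \textbf{Refinement, Sec.~\ref{sec:exact}}\\ \hline
\btrans & $3.98$ & $3.81$ & exactly $3.7017\ldots$\\ \hline
\brot & $3.98$ & $3.81$ & at most $3.7017\ldots$\\ \hline
\end{tabular}
\caption{Competitive ratios of the two algorithms.}
\label{tab}
\end{table}

\paragraph*{Related work}
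Januszewski and Lassak~\cite{JL} introduced bricks for packing cubes online, and Fekete and Hoffmann~\cite{FH} used them to pack squares into a growing square.
The algorithms for rectangles are due to Abrahamsen and Beretta~\cite{AB}.
From their analysis we also take the normalization by scaling, the density $1/4$, the use of area and edge lengths to bound the optimum, and, in essence, our Case~(1).

The order in which we list the bricks is the Z-order of Morton~\cite{Morton}.
Lemma~\ref{lem:position} is a form of a familiar fact, namely that greedy allocation of dyadic intervals leaves at most one hole of each size.
That fact underlies the online version of Kraft's inequality~\cite{Chaitin} and is also used in~\cite{AB}.
Lemma~\ref{lem:density} uses the standard pairing argument for first-fit bin packing.
We prove both lemmas from scratch.

The result of~\cite{AB} has since served as a subroutine for packing L-shapes, by Gerlach, Hennies, and Kleist~\cite{GHK}, and convex polygons, by Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and T\'oth~\cite{AABKKT}.
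We know of no other proof of it and of no earlier improvement of the constant.

\section{The perimeter versions}

Section~\ref{sec:main} describes the two algorithms and proves the bound $3.81$.
Section~\ref{sec:exact} sharpens the bound and gives a matching stream of pieces.

\subsection{Algorithms to minimize perimeter}\label{sec:main}

\paragraph*{Algorithm for translations}
For an integer $k$, tile the positive quadrant, starting at the origin, by a grid of rectangles with sides $2^{-k/2}$ and $2^{-(k+1)/2}$.
The long side is horizontal if $k$ is even and vertical if $k$ is odd.
The tiles are the \emph{$k$-bricks}.
Halving the long side of a $k$-brick gives two $(k+1)$-bricks.

We number the $k$-bricks $0,1,2,\ldots$ as follows.
The one at the origin has number $0$, and the halves of a brick with number $j$ have numbers $2j$ (the left or lower half) and $2j+1$.
A brick $D$ with number $j$ and area $|D|$ has \emph{position} $s(D):=j|D|$, and we identify it with the interval $[s(D),s(D)+|D|)$.
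Two bricks are nested or interior-disjoint according as their intervals are nested or disjoint.
A brick \emph{precedes} another if its interval lies to the left of the other's.

A piece has \emph{level} $k$ if it fits in a $k$-brick but not in a $(k+1)$-brick.
It then spans more than half of the long side of a $k$-brick.
Pieces of level $k$ are packed in $k$-bricks, where they form a \emph{stack} that starts in the lower left corner.
The stack grows upwards along the left edge if $k$ is even, and rightwards along the bottom edge if $k$ is odd.

When a piece of level $k$ arrives, \btrans\ adds it to the stack of an \emph{opened} $k$-brick that has room for it.
If there is none, it opens the first $k$-brick with a positive number that is interior-disjoint from all opened bricks, and puts the piece there.
This is the algorithm of~\cite{AB}: the bricks with positive numbers are the ones called derived there, and they are tried in the same order.

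The following two lemmas refer to the final packing.

\begin{lemma}\label{lem:position}
The position of an opened brick $D$ is at most the total area of $D$ and the opened bricks that precede $D$.
\end{lemma}

\begin{proof}
We show, by induction from left to right, that the opened bricks leave a length of at most $|D|$ uncovered in $[0,s(D))$.
Cut this interval into bricks of the size of $D$, and let $Q$ be the last one that is not contained in an opened brick.
It exists, since no brick with number $0$ is opened.
Nothing is uncovered between $Q$ and $D$, so we are done if $Q$ has number $0$.
Otherwise, the algorithm passed over $Q$ when it opened $D$, so $Q$ contains an opened brick $E$.
At most $|E|$ is uncovered before $E$, by induction, and at most $|Q|-|E|$ is uncovered in $Q$.
The sum is $|Q|=|D|$.
\end{proof}

\begin{lemma}\label{lem:density}
If at least two $k$-bricks are opened, the pieces in them cover more than $1/4$ of their total area.
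\end{lemma}

\begin{proof}
For any two of these bricks, the first piece of the one opened later did not fit in the other.
Their two stacks together are thus longer than the short side of a $k$-brick.
Averaging over all pairs, the mean length of a stack is more than half of the short side.
Moreover, every piece spans more than half of the long side.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that every piece has width at most $a$ and height at most $b$, and that the total area of the pieces is at most $ab$.
Then \btrans\ produces a packing of cost less than $3.81\cdot 2(a+b)$.
In particular, its competitive ratio for \ptrans\ is at most $3.81$.
\end{theorem}

\begin{proof}
The second statement follows from the first by letting $a\times b$ be the bounding box of an optimal packing.

The map $(x,y)\mapsto(\sqrt2y,\sqrt2x)$ turns $k$-bricks into $(k-1)$-bricks and preserves numbers and stacks, so it turns a run of the algorithm into another run.
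Each opened brick lies in a brick with number $1$.
Applying a power of the map, we may assume that the largest of these is a $0$-brick.
All opened bricks then lie in $[0,1]\times[0,\sqrt2]$, and at least one lies in the upper half.

Now stretch this rectangle to the square $[0,4]^2$.
From here on, all lengths, areas, and positions, as well as $a$ and $b$, are measured after stretching.
The cost of a box $x\times y$ is then proportional to $x+\sqrt2y$, and a $k$-brick has area $2^{3-k}$.
The $0$-, $1$-, and $2$-bricks have sizes $4\times2$, $2\times2$, and $2\times1$.
The $3$-bricks are unit \emph{cells}, with the following positions:
\[
\begin{array}{|c|c|c|c|}
\hline
10&11&14&15\\ \hline
8&9&12&13\\ \hline
2&3&6&7\\ \hline
0&1&4&5\\ \hline
\end{array}
\]
We say that a brick $D$ \emph{starts} in cell $\lfloor s(D)\rfloor$.
This is the cell that contains $D$ or, for a larger brick, its lower left cell.
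By our normalization, some opened brick has position at least $8$.

Let $X,Y\le4$ be the largest $x$- and $y$-coordinates reached by the pieces, and put
\[
\ALG:=X+\sqrt2Y,\qquad c:=a+\sqrt2b,\qquad q:=ab .
\]
We must show that $\ALG/c<3.81$.
By the AM--GM inequality, $c>2.37\sqrt q$.
If $q\ge5/4$, this and $\ALG\le4+4\sqrt2$ give $\ALG/c<3.7$.
So assume that $q<5/4$.

\case{1}{A $0$-brick is opened}
This brick is the upper half of the square, and its pieces are wider than $2$.
Hence $a>2$, $b<5/8$, and its stack has height less than $q/2$.
We get $c=2+q/\sqrt2+(a-2)(1-b/\sqrt2)\ge2+q/\sqrt2$, and
\[
\ALG\le4+\sqrt2\,(2+q/2)\le(2+\sqrt2)\,c<3.7c .
\]

Assume from now on that no $0$-brick is opened.
At most one $1$-brick is opened, since otherwise Lemma~\ref{lem:density} gives $q>2$.
Call it $M$, if it exists.
Call the other opened bricks \emph{small}, and let $S$ be their total area.
By Lemma~\ref{lem:density}, each level $k\geq 2$ contributes to $S$ either a single brick, of area $2^{3-k}$, or at most four times the area of its pieces.
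Only finitely many levels occur, and pieces of level $2$ are wider than $1$, so
\begin{equation}\label{eq:S}
S<4q+4<9,\qquad\text{and}\qquad S<4q+2\ \text{ if }a\le1 .
\end{equation}
By Lemma~\ref{lem:position}, every opened brick $D$ satisfies
\begin{equation}\label{eq:pos}
s(D)\le S+4<13,\qquad\text{and}\qquad s(D)\le S\ \text{ if $D$ is small and not preceded by $M$.}
\end{equation}
In particular, $S\ge4$.

\case{2}{$M$ does not exist}
All positions are at most $S<9$, and no opened brick is taller than a cell, so $Y\le3$.
Some position is at least $8$, so $S\ge8$, and~\eqref{eq:S} gives $q>1$.
Thus $\ALG/c<(4+3\sqrt2)/2.37<3.7$.

\medskip
Assume from now on that $M$ exists.
Its pieces are taller than $1$, so $b>1$ and $a<q$, and its stack has width less than $q$ and height at most $b$.
The only opened bricks wider than a cell are $M$ and the $2$-bricks, and their left edges have $x\le2$.
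The only one taller than a cell is $M$, and its bottom edge has $y\le2$.
Therefore:
\begin{itemize}
\item if no opened brick starts in the rightmost column, then $X\le\max\{3,2+q\}$;
\item if no opened brick starts in the top row, then $Y\le2+b$.
\end{itemize}
Also, for $0<r\le q$ we have $a\ge r/b\ge r(2-b)$, and so
\begin{equation}\label{eq:c}
c\ge r+\sqrt2+(\sqrt2-r)(b-1).
\end{equation}

\case{3}{Some opened brick $D$ starts in the top row}
The brick $D$ is small and $s(D)\ge10>S$.
By~\eqref{eq:pos}, $M$ precedes $D$, and $D$ starts in cell $10$ or $11$.
So $M$ consists of cells $4$ to $7$.
As all positions are less than $13$, no opened brick starts in the rightmost column.
Furthermore, \eqref{eq:pos} gives $S\ge6$.
This forces $q>1$, by~\eqref{eq:S} and $a<q$.
Hence $X\le2+q$, and~\eqref{eq:c} with $r=q$ yields
\[
\frac{\ALG}{c}\le\frac{2+q+4\sqrt2}{q+\sqrt2}<\frac{3+4\sqrt2}{1+\sqrt2}<3.7 .
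\]

\case{4}{No opened brick starts in the top row}
Let $r:=\min\{q,3/4\}$.
We claim that $X\le4r+1$, which is trivial if $q\ge3/4$.
If $q<3/4$, then $4\le S<4q+2<5$, so $q>1/2$.
By~\eqref{eq:pos}, no opened brick starts in cell $13$ or $15$.
None starts in cell $5$ or $7$ either, since it would be small and not preceded by $M$.
Thus $X\le3<4r+1$, as claimed.

With $Y\le2+b$, we get $\ALG\le4r+1+3\sqrt2+\sqrt2\,(b-1)$.
Comparing this with~\eqref{eq:c} term by term gives
\[
\frac{\ALG}{c}\le\max\left\{4-\frac{\sqrt2-1}{r+\sqrt2},\ \frac{\sqrt2}{\sqrt2-r}\right\}.
\]
Both expressions increase with $r$ and are less than $3.81$ at $r=3/4$.
\end{proof}

\paragraph*{Algorithm using rotations}
The algorithm \brot\ first turns each piece so that it is no wider than it is tall, and then hands it to \btrans.

\begin{theorem}\label{thm:rot}
The competitive ratio of \brot\ for \prot\ is at most $3.81$.
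\end{theorem}

\begin{proof}
Let the bounding box of an optimal packing have sides $a\le b$.
The shorter side of each piece is at most $a$ and the longer is at most $b$, so Theorem~\ref{thm:main} applies to the turned pieces.
\end{proof}

\subsection{The exact competitive ratio}\label{sec:exact}

Only Case~(4) gave a bound above $3.7$.
A closer look at cells $4$ and $5$ makes it tight.

\begin{theorem}\label{thm:exact}
The competitive ratio of \btrans\ for \ptrans\ is
\[
\rho:=\frac{4+3\sqrt2}{13/16+\sqrt2}=3.7017\ldots,
\]
and that of \brot\ for \prot\ is at most $\rho$.
\end{theorem}

\begin{proof}
We keep the coordinates and notation of the proof of Theorem~\ref{thm:main}.

\emph{Upper bound.}
It suffices to prove in Case~(4) that $X\le4r+3/4$ for $r:=\min\{q,13/16\}$.
Indeed, the same comparison with~\eqref{eq:c} then bounds $\ALG/c$ by the larger of $4-(\sqrt2-3/4)/(r+\sqrt2)$ and $\sqrt2/(\sqrt2-r)$, which is at most $\rho$.
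The proof of Theorem~\ref{thm:rot} carries this over to rotations.

We may assume that $q<13/16$.
Then no $2$-brick is opened, $4\le S<4q+2<21/4$, and $q>1/2$.
The stack in $M$ stays within $x\le2+q<4q+3/4$.
By~\eqref{eq:pos}, a small brick $D$ that reaches beyond $x=2$ lies in a cell $j\in\{4,5\}$ and has $j\le s(D)\le S$.
The left edge of this cell is at $x=j-2$.
Let $D$ be a $k$-brick, and let $x_D$ be the largest $x$-coordinate of its stack.
\begin{itemize}
\item Let $k\ge5$.
If $s(D)<j+1/4$, then $D$ lies in the lower left quarter of the cell and $x_D\le j-3/2$.
Otherwise we use $x_D\le j-1$.
Either way, $x_D\le s(D)-5/4<4q+3/4$.
\item Let $k=4$.
Then $D$ is as wide as the cell, so $x_D\le j-2+a$.
Since $j-2\le\min\{3,4q\}\le3q+3/4$ and $a<q$, we get $x_D<4q+3/4$.
\item Let $k=3$, and let $w\le1$ be the width of the stack, whose area exceeds $w/2$.
If $D$ is the only opened $3$-brick, this area was not used in deriving~\eqref{eq:S}, so $S<4(q-w/2)+2$.
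Otherwise, no single $3$-brick has to be counted, so $S<4q+1$.
Either way, $x_D=j-2+w\le S-2+w<4q$.
\end{itemize}

\emph{Lower bound.}
As in~\cite[Section~2.2]{AB}, we mix thin pieces with tiny ones.
Let $n\ge9$ be odd and let $\eps>0$ be sufficiently small.
A \emph{$k$-needle} has thickness $\eps$, is vertical for odd $k$ and horizontal for even $k$, and is $\eps$ longer than half of the corresponding side of a $k$-brick.
It has level $k$.
A \emph{grain} is a square whose side is $\eps$ more than half of the side of an $n$-brick.
Each grain opens an $n$-brick of its own.
We present the following stream.
\begin{enumerate}
\item One $k$-needle for each $k\in\{3,\ldots,n-1\}\setminus\{6\}$.
These open bricks with number $1$, of total area $15/8-2^{4-n}$.
The needles of levels $3$ and $4$ touch the $x$-axis and the $y$-axis, respectively.
\item Grains, until one is placed at position $4$.
\item A $1$-needle.
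It is placed at position $8$ and reaches above $y=3$.
\item Grains, until one is placed at position $41/8$.
\item A piece of size $\frac12\times\eps$.
It has level $6$ and opens the $6$-brick at position $21/4$, which is $[\frac72,4]\times[0,\frac14]$.
It thus reaches $x=4$.
\end{enumerate}
The bounding box is at least $4\times3$.
The bricks holding grains have total area $13/4+2^{4-n}$.
If we let $\eps\to0$ and then $n\to\infty$, the total area of the grains tends to $13/16$, so they can be packed offline in a grid whose size tends to $\frac{13}{16}\times1$.
There are at most $n$ other pieces, all of thickness $\eps$.
The vertical ones have height at most $1+\eps$ and the horizontal ones have width at most $\frac12+\eps$, so they fit along the left and bottom sides of the grid at no extra cost in the limit.
Hence the competitive ratio is at least $\rho$.
\end{proof}

\section{Further questions}

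By Theorem~\ref{thm:exact}, any further progress on \ptrans\ needs a different algorithm.
There may be much room for it, since the lower bounds for arbitrary algorithms in~\cite{AB} are only $4/3$ with translations and $5/4$ with rotations.
The stream in Section~\ref{sec:exact} relies on horizontal needles, which \brot\ would turn, and we leave the exact ratio of that algorithm open.

\end{document}
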